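# Multiscale Noise Attenuation and the Optimal Coherence of Networks With Local Dynamic Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice of agents that sense only their differences to nearby agents loses its shape under persistent random disturbances. The growth of the resulting variance with the network size is known for static feedback and for fixed controllers with one internal state. The effect of further memory has remained open. We determine it for linear, spatially invariant controllers of every order. A controller whose coefficients do not depend on the size never improves on the static scaling. With $r$ states and bounded coefficients tuned to the size, the optimal consensus variance is $\Theta(n^{1/(2r+1)})$ on a ring of $n$ nodes. On the $n\times n$ torus it is $\Theta(\log\cdots\log n)$, with $r+1$ logarithms, and bounded variance takes $(1+o(1))\log^* n$ states. We also find the optimal scalings for vehicle formations in every dimension. The upper bounds come from running a first-order filter, similar to the noise attenuation step of Shah and Bollapragada, at several scales, and they hold with noise on every sensor and link.

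## 1 Introduction

Bamieh, Jovanović, Mitra and Patterson [1] showed that the dimension of a network limits what local feedback can achieve in it. Their model covers load balancing, clock synchronization and vehicle platoons. Agents occupy the torus $(\mathbb Z/n\mathbb Z)^d$, which has $N=n^d$ nodes, and obey

$$
\frac{d^p x_i}{dt^p}=u_i+w_i . \tag{1}
$$

Here $u_i$ is the control and the $w_i$ are independent unit white noises. The case $p=1$ is *consensus* and the case $p=2$ is *formation control*. Starting from zero, the goal is to minimize

$$
V=\lim_{t\to\infty}\frac1N\sum_i \mathbb E\,\big(x_i(t)-\bar x(t)\big)^2,\qquad \bar x=\frac1N\sum_i x_i . \tag{2}
$$

A family of networks is *coherent* if $V$ stays bounded as $n$ grows.

The first obstacle is that agents measure only differences, in which a long wave is barely visible. Static local feedback therefore gives coherence only when $d>2p$ [1]. Tegling, Mitra, Sandberg and Bamieh [2] asked whether controller memory helps. They proved that one state per node, with coefficients independent of $n$, does not, and left higher orders open.

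The second obstacle is noise in sensors and links. Acting on a barely visible wave takes a large gain, which also amplifies this noise. In decentralized optimization, Shah and Bollapragada [3] control communication noise by giving each received signal a small weight $\gamma$. This lowers the noise floor to order $\gamma$, at the price of a response time of order $1/\gamma$.

We ask how coherent a network can be made with a given amount of memory. Long waves need only a slow response, so attenuation costs nothing on them and makes room for a large gain. Using one attenuation parameter per length scale turns out to be optimal.

**Table 1.** Scaling of $V$. Here $\ell_r$ is the $r$-fold iterated logarithm of $n$. "Fixed" means that the coefficients do not depend on $n$. In the last row, upper and lower bounds match for every fixed $r\ge1$.

| Controller | $p=1$, $d=1$ | $p=1$, $d=2$ | $p=2$, $d=1$ | $p=2$, $d=2$ | $p=2$, $d=3$ | $p=2$, $d=4$ |
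|---|---|---|---|---|---|---|
| Static [1] | $n$ | $\log n$ | $n^3$ | $n^2$ | $n$ | $\log n$ |
| One state, fixed [2] | $n$ | $\log n$ | $n^3$ | $n^2$ | $n$ | $\log n$ |
| **This work**, any order, fixed | $n$ | $\log n$ | $n^3$ | $n^2$ | $n$ | $\log n$ |
| **This work**, $r$ states, tuned | $n^{\frac1{2r+1}}$ | $\ell_{r+1}$ | $n^2$ | $n\sqrt{\ell_r}$ | $n^{\frac1{2r+1}}$ | $\ell_{r+1}$ |

### 1.1 Related Work

The variance of consensus under disturbances was studied in [4], and its dependence on dimension in [1]. The closest work to ours is [2]. Jensen and Bamieh [5] approached controllers of arbitrary order by imposing locality on the closed loop. They found that this constraint can be incompatible with relative feedback, so it does not decide the question. Directed static feedback is treated in [6], and spatially varying gains in [7]. Limitations caused by local distance sensing in platoons appear in [8], and loop shaping for networks in [9]. We know of no earlier sharp bounds on (2) in terms of the controller order.

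Our filters resemble the attenuated update of [3], and our bound on transmit power uses its trade-off between noise floor and response time. We do not use its convergence theorem. Small weights were used against link noise earlier, for example in [10]. With one level, our controller is related to second-order diffusion [11]. The noise amplification of such momentum methods on tori is studied in [12], where the disturbance enters the momentum recursion itself. Banks of first-order filters are a classical way to approximate fractional integrators [13].

The lower bound uses three classical tools: subharmonicity of the spectral radius [14], the Takenaka–Malmquist basis [15], and a simple case of Turán's power sum method [16].

### 1.2 Contributions

- We prove that the limits of [1] hold for every fixed controller of finite order. This answers the question left open in [2].
- We show that bounded coefficients tuned to $n$ break these limits, and we find the optimal scaling for every order and dimension.
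- We propose Multiscale Attenuation (`MSA`), a nearest-neighbor controller that attains these scalings. It makes two-dimensional consensus coherent with noisy sensors, noisy links and bounded transmit power.

Section 2 gives the model and Section 3 the controller. Section 4 contains the analysis, Section 5 an example, and Section 6 the remaining questions. The lemmas are proved in the appendices.

*Notation:* For a vector, $|\cdot|$ is the maximum norm. The imaginary unit is $\mathrm i$, and logarithms are natural. Let $\ell_0=n$, $\ell_{j+1}=\max\{1,\log \ell_j\}$ and $\log^*n=\min\{j:\ell_j=1\}$. For a transfer function $H$, $\|H\|_2\in[0,\infty]$ is the $L^2$ norm of its impulse response. If $H$ is stable and strictly proper, then $\|H\|_2^2=\frac1{2\pi}\int|H(\mathrm i\omega)|^2d\omega$. The symbol $\asymp$ hides factors that depend only on $d$. Throughout, $n\ge3$.

## 2 Preliminaries

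Let $\mathbf x_i=x_i$ if $p=1$ and $\mathbf x_i=(x_i,\dot x_i)$ if $p=2$. Fix an integer range $R\ge1$ and a coefficient bound $G\ge4d$.

**Assumption 1 (Local relative feedback).** Node $i$ holds a state $z_i\in\mathbb R^\nu$ and runs

$$
\dot z_i=\sum_{|v|\le R}(\mathsf A_vz_{i+v}+\mathsf B_v\mathbf x_{i+v}),\qquad
u_i=\sum_{|v|\le R}(\mathsf C_vz_{i+v}+\mathsf D_v\mathbf x_{i+v}).
$$

The matrices are real, their entries are at most $G$ in modulus, and $\sum_v\mathsf B_v=0$, $\sum_v\mathsf D_v=0$. They may depend on $n$.

**Assumption 2 (Stability).** On the given torus, the closed loop has no eigenvalue with positive real part.

**Assumption 3 (Noisy signals).** Every measured difference and every transmitted number $y$ is received as $\varphi(y)=y+\eta$. The noises $\eta$ are white with intensity $\sigma_c^2\ge0$, and are independent of each other and of $w$.

**Remark 1.** Nodes may exchange their states, and no symmetry between directions is required. Some bound $G$ is needed, since otherwise a large static gain makes $V$ arbitrarily small when $\sigma_c=0$.

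The number of *levels* of a controller is the number of distinct nonzero moduli among the eigenvalues of $\sum_v\mathsf A_v$. It counts internal time scales and is at most $\nu$.

The spatial Fourier transform splits the closed loop into modes $k\in\mathcal K=\frac{2\pi}n\mathbb Z^d\cap(-\pi,\pi]^d$. Mode $k$ has a system matrix

$$
\mathbf J(k)=\sum_{|v|\le R}\mathbf J_ve^{\mathrm iv\cdot k}
$$

of size $m=\nu+p$, with real $\mathbf J_v$. The transfer function $H(s,k)$ from $w$ to $x$ is an entry of $(sI-\mathbf J(k))^{-1}$. At $k=0$ the plant does not drive the controller, so the nonzero eigenvalues of $\mathbf J(0)$ are those of $\sum_v\mathsf A_v$. Moreover,

$$
H(s,0)=s^{-p},\qquad V\ge\frac1N\sum_{k\in\mathcal K\setminus\{0\}}\|H(\cdot,k)\|_2^2 . \tag{3}
$$

The inequality is Parseval's identity together with the fact that independent noise only adds variance.

The results depend on $p$ and $d$ through $\delta=d-2(p-1)$. Define $\Phi_r(n)$ by

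| | $\delta=-1$ | $\delta=0$ | $\delta=1$ | $\delta=2$ | $\delta\ge3$ |
|---|---|---|---|---|---|
| $r=0$ | $n^3$ | $n^2$ | $n$ | $\ell_1$ | $1$ |
| $r\ge1$ | $n^2$ | $n\sqrt{\ell_r}$ | $n^{1/(2r+1)}$ | $\ell_{r+1}$ | $1$ |

## 3 The `MSA` method

Let $e_1,\dots,e_d$ be the coordinate vectors, and write $i'\sim i$ for nearest neighbors.

> **Algorithm 1: MULTISCALE ATTENUATION (`MSA`), at node $i$**
>
> **Input:** attenuation parameters $1\ge\gamma_1\ge\dots\ge\gamma_r>0$ and gains $\alpha_j\ge0$ with $\sum_j\alpha_j\gamma_j\le1$.
>
> 1. For $a=1,\dots,d$, read $y_{i,a}=\varphi(x_i-x_{i+e_a})$.
> 2. For $j=1,\dots,r$, run $\dot z_{i,a,j}=\gamma_j(y_{i,a}-z_{i,a,j})$.
> 3. Set $f_{i,a}=\sum_j\alpha_jz_{i,a,j}$ if $p=1$, and $f_{i,a}=\sum_j\alpha_j\gamma_j(y_{i,a}-z_{i,a,j})$ if $p=2$. Send $f_{i,a}$ to node $i+e_a$.
> 4. Apply
> $$u_i=-\sum_{i'\sim i}\big[\varphi(x_i-x_{i'})+(p-1)\varphi(\dot x_i-\dot x_{i'})\big]-\sum_a\big[f_{i,a}-\varphi(f_{i-e_a,a})\big].$$

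In the variables $\alpha_jz_{i,a,j}$, the controller satisfies Assumption 1 with $dr$ states and at most $r$ levels. If $\sigma_c=0$, node $i$ can instead compute $\sum_a(z_{i,a,j}-z_{i-e_a,a,j})$ from its own readings. Then $r$ states suffice and nothing is transmitted.

To write the method in Fourier form, let $\lambda=\sum_a(2-2\cos k_a)\asymp|k|^2$ and

$$
M(s)=\sum_j\frac{\alpha_j\gamma_j}{s+\gamma_j},\qquad Y(s)=s+\lambda+(p-1)\frac\lambda s+\lambda M(s).
$$

Mode $k\ne0$ then obeys

$$
\hat x=\frac{1}{s^{p-1}Y}\,\tilde w-\frac{\sqrt\lambda\,M}{Y}\,\tilde\eta . \tag{4}
$$

The white noise $\tilde w$ collects $w$ and the noises added in line 4, and has intensity at most $1+5d\sigma_c^2$. The white noise $\tilde\eta$ comes from line 1 and has intensity $\sigma_c^2$.

Two design choices explain the method.

**(i) Use of attenuation.** A unit Euler step of line 2 reads $z\leftarrow(1-\gamma)z+\gamma\varphi(\cdot)$, which resembles the attenuated update of [3, Section 3]. The reading noise contributes variance $\gamma\sigma_c^2/2$ to $z$. So $z$ can be amplified by $\gamma^{-1/2}$ while this contribution stays bounded, and by $\gamma^{-1}$ while the coefficients stay bounded. Amplification takes place before transmission, so link noise is not amplified. The amplified sensor noise acts with opposite signs on the two ends of a link, which gives the factor $\sqrt\lambda$ in (4).

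**(ii) Use of several scales.** Level $j$ adds diffusivity of order $\alpha_j$ on the modes $|k|\le\gamma_j$, and its effect fades on shorter waves. The combined damping rate at wavenumber $\xi$ will be measured by

$$
W(\xi)=\xi^2\Big(1+\sum_j\frac{\alpha_j\gamma_j^2}{\gamma_j^2+\xi^2}\Big).
$$

The design problem is to place $r$ levels so that no range of wavenumbers is badly served.

## 4 Performance Analysis

We first state four lemmas and then combine them.

### Preliminaries

**Lemma 1 [Variance of `MSA`].** *Let $S=\int_{1/n}^1\xi^{\delta-1}W(\xi)^{-1}d\xi$. Then `MSA` satisfies Assumption 2, and*

$$V\le C(1+\sigma_c^2)S .$$

*The variance of $u_i$ caused by $w$ is at most $C$. If $p=1$, the transmit power satisfies*

$$\mathbb Ef_{i,a}^2\le C(1+\sigma_c^2)\Big[S+\Big(\sum_j\alpha_j\sqrt{\gamma_j}\Big)^2\Big].$$

*The constant $C$ depends only on $d$.*

See Appendix I for the proof.

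The next two lemmas concern any controller satisfying Assumptions 1 and 2. We first change the unit of time. Let $\Gamma=mG(2R+1)^de^{dR}$, and replace $\mathbf J$ by $\mathbf J/\Gamma$ and $H(s,k)$ by $\Gamma^pH(\Gamma s,k)$. This preserves $H(s,0)=s^{-p}$ and the number of levels, and multiplies $\|H\|_2^2$ by $\Gamma^{2p-1}$. It also gives

$$
\|\mathbf J(k)\|\le1\quad\text{for all }k\in\mathbb C^d\text{ with }|\operatorname{Im}k|\le1. \tag{5}
$$

**Lemma 2 [Finite speed of propagation].** *Let $K=200\,dm^2R$ and $n\ge K$. For $|\operatorname{Im}k|\le1$, every eigenvalue of $\mathbf J(k)$ has real part at most $K/n+|\operatorname{Im}k|$.*

See Appendix II for the proof. This lemma lets us bound the damping that a controller can supply between two of its levels.

**Lemma 3 [Damping between levels].** *Let $n\ge K$, $0\le\gamma'\le\gamma\le1$ and $\gamma>0$. Suppose that no eigenvalue of $\mathbf J(0)$ has modulus in $(\gamma',\gamma)$. Let $k\in\mathcal K\setminus\{0\}$ and $\mu\ge\max\{|k|,K/n\}$. Then the eigenvalues $s_1,\dots,s_m$ of $\mathbf J(k)$ satisfy*

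$$
\sum_{j=1}^m\frac{|\operatorname{Re}s_j|}{|\mu-s_j|^2}\le m\,256^{m+2}\Big(\frac{\gamma'}{\mu^2}+\frac1\gamma\Big).
$$

See Appendix III for the proof. Both the upper and the lower bound lead to the integral

$$
I(\gamma,\gamma')=\int_{1/n}^1\frac{\xi^{\delta-1}\,d\xi}{\gamma'+\xi^2/\gamma},\qquad I(0,0):=0 .
$$

**Lemma 4 [Placement of the levels].** *Every sequence $1=\gamma_0\ge\gamma_1\ge\dots\ge\gamma_r\ge\gamma_{r+1}=0$ satisfies*

$$\max_{0\le j\le r}I(\gamma_j,\gamma_{j+1})\ge c\,\Phi_r(n).$$

*If $\delta\le1$, some sequence with $\gamma_r>0$ makes this maximum at most $C\,\Phi_r(n)$. The constants depend only on $d$.*

See Appendix IV for the proof.

### Main Result

**Theorem 5 [Optimal coherence].** *Let $p\in\{1,2\}$, $d\ge1$ and $r\ge0$.*

*(a) There is a constant $C_0=C_0(d,R,G)$ with the following property. Put $B_\nu=\exp(C_0(\nu+1)^d)$. If $n\ge B_\nu$, every controller satisfying Assumptions 1–3, with $\nu$ states and at most $r$ levels, has*

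$$V\ge\Phi_r(n)/B_\nu .$$

*In particular, this holds with $r=\nu$.*

*(b) Fix a controller satisfying Assumption 1, of any order, whose coefficients do not depend on $n$. There is $c>0$ such that $V\ge c\,\Phi_0(n)$ for all large $n$ at which Assumption 2 holds.*

*(c) With suitable parameters, `MSA` with at most $r$ levels has*

$$V\le C(1+\sigma_c^2)(r+1)^2\,\Phi_r(n),$$

*where $C$ depends only on $d$. If $\delta\ge2$, the factor $(r+1)^2$ can be dropped.*

**Corollary 6 [Coherence in two dimensions].** *Let $p=1$ and $d=2$. With $\log^*n$ levels, `MSA` has bounded variance and bounded transmit power. Conversely, every coherent family of controllers satisfying Assumptions 1–3 has at least $(1-o(1))\log^*n$ states per node.*

**Remark 2 (Tightness).** Fix $r$. When $\sigma_c=0$, the least variance attainable with $r$ states is $\Theta(\Phi_r(n))$. When $\sigma_c>0$, `MSA` attains the same order with $dr$ states. It is then optimal among controllers of bounded order with $r$ levels.

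**Remark 3 (Relation to the known limits).** Part (c) does not contradict [2], because the $\gamma_j$ depend on $n$. The improvement uses neither large coefficients nor a large response to the disturbance: by Lemma 1, the bounded control effort required in [1] is retained.

**Remark 4 (Many levels).** On the ring, $r=\lceil\log n\rceil$ gives $V=O(\log^2n)$ for consensus. We do not claim that this is optimal.

### Proof of Theorem 5

In Steps 1–3 we use the normalization (5). Each constant $c$ in these steps is at least $\exp(-C_0m^d)$ for some $C_0=C_0(d,R,G)$, and $n$ is assumed to exceed a polynomial in $m$.

**Step 1: energy and pole locations.** Let $k\in\mathcal K$, and let $s_1,\dots,s_m$ be the eigenvalues of $\mathbf J(k)$. If $\|H(\cdot,k)\|_2<\infty$, then for every $\mu>0$,

$$
|H(\mu,k)|^2\le\|H(\cdot,k)\|_2^2\sum_j\frac{2|\operatorname{Re}s_j|}{|\mu-s_j|^2}. \tag{6}
$$

To see this, order the eigenvalues so that $s_1,\dots,s_{m'}$ are those with negative real part. Since the norm is finite, the poles of $H$ are among these, counted with multiplicity. The Takenaka–Malmquist functions

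$$
\phi_j(s)=\frac{\sqrt{2|\operatorname{Re}s_j|}}{s-s_j}\prod_{h<j}\frac{s+\bar s_h}{s-s_h},\qquad j\le m',
$$

are an orthonormal basis of the strictly proper rational functions with denominator $\prod_{j\le m'}(s-s_j)$ [15]. Each factor in the product has modulus at most one at $s=\mu$. Expanding $H$ in this basis and applying Cauchy–Schwarz gives (6).

If the norm is infinite at some $k\ne0$, then $V=\infty$ and there is nothing to prove. We assume from now on that it is finite.

**Step 2: long waves are nearly uncontrolled at short times.** Let $F=(2mR+1)^d$ and $\Lambda=\max\{F,K\}$. Take $k\in\mathcal K$ with $0<|k|\le1/\Lambda$, and put $\mu=\Lambda|k|$. Then $2K/n\le\mu\le1$. We claim that

$$
|H(\mu,lk)|\ge c\,\mu^{-p}\quad\text{for some }l\in\{1,\dots,F\}. \tag{7}
$$

Write $H=q/\chi$, where $\chi(s,k)=\det(sI-\mathbf J(k))$ and $q$ is a constant multiple of a cofactor. Both are trigonometric polynomials in $k$ with frequencies in $[-mR,mR]^d$.

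Thus $q(\mu,lk)=\sum_{h=1}^Fc_h\zeta_h^l$ with $|\zeta_h|=1$. Expand $\prod_h(\zeta-\zeta_h)=\sum_{l=0}^Fa_l\zeta^l$. Then $|a_0|=1$, $\sum_l|a_l|\le2^F$ and $\sum_la_lq(\mu,lk)=0$. Hence some $l\in\{1,\dots,F\}$ has

$$|q(\mu,lk)|\ge2^{-F}|q(\mu,0)|.$$

By Lemma 2, $\chi(\mu,k')\ne0$ whenever $|\operatorname{Im}k'|<\mu/2$. Fix all coordinates but $k'_a$ at real values. Up to a power of $\zeta=e^{\mathrm ik'_a}$, the function $\chi$ is a polynomial in $\zeta$ of degree at most $2mR$. Its zeros lie at distance at least $1-e^{-\mu/2}\ge\mu/4$ from the unit circle. So every partial derivative of $\log|\chi(\mu,\cdot)|$ on $\mathbb R^d$ is at most $8mR/\mu$ in modulus. Since $|lk|\le\mu$,

$$|\chi(\mu,lk)|\le e^{8dmR}|\chi(\mu,0)|.$$

These two bounds and $H(\mu,0)=\mu^{-p}$ prove (7).

**Step 3: summation.** List the distinct nonzero moduli of the eigenvalues of $\mathbf J(0)$ in decreasing order, and pad the list with zeros to obtain $\gamma_1,\dots,\gamma_r$. Put $\gamma_0=1$ and $\gamma_{r+1}=0$. Fix $j$ with $\gamma_j>0$.

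The point $lk$ in (7) lies in $\mathcal K\setminus\{0\}$. Apply (6) and Lemma 3 there, with $(\gamma,\gamma')=(\gamma_j,\gamma_{j+1})$. This gives

$$
\|H(\cdot,lk)\|_2^2\ge\frac{c\,|k|^{2-2p}}{\gamma_{j+1}+|k|^2/\gamma_j}.
$$

Each point of $\mathcal K$ arises as $lk$ from at most $F$ points $k$. Let $L=\lfloor n/(2\pi\Lambda)\rfloor\ge1$. For $1\le h\le L$, at least $h^{d-1}$ points have $|k|=2\pi h/n$. Therefore (3) yields

$$
V\ge\frac cn\sum_{h=1}^{L}\frac{(h/n)^{\delta-1}}{\gamma_{j+1}+(h/n)^2/\gamma_j}\ge c\,I(\gamma_j,\gamma_{j+1}). \tag{8}
$$

For the last inequality, note that dilating $\xi$ by $t\ge1$ changes the integrand of $I$ by a factor of at most $t^{d+3}$. So the sum controls the integral up to $(L+1)/n\ge1/(2\pi\Lambda)$, and the rest of the integral costs a factor polynomial in $\Lambda$.

Part (a) follows from (8) and Lemma 4. For part (b), take the last $j$ with $\gamma_j>0$. This number does not depend on $n$, and $I(\gamma_j,0)\asymp\gamma_j\Phi_0(n)$.

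**Step 4: upper bounds.** By Lemma 1 it suffices to bound $S$. If $r=0$ or $\delta\ge3$, use no filters, so that $W(\xi)=\xi^2$ and $S\asymp\Phi_0(n)$.

If $\delta\le1$ and $r\ge1$, take the sequence of Lemma 4 and set $\alpha_j=1/(r\gamma_j)$. On $[\gamma_{j+1},\gamma_j]$ we have $W(\xi)\ge(\gamma_{j+1}+\xi^2/\gamma_j)/(2r)$. Hence

$$S\le2r\sum_{j=0}^rI(\gamma_j,\gamma_{j+1})\le C(r+1)^2\Phi_r(n).$$

If $\delta=2$, take

$$
\alpha_j=2^j\ell_{r+1-j},\qquad\gamma_j=4^{-j}\alpha_j^{-2},\qquad 1\le j\le r. \tag{9}
$$

For this calculation, put $\alpha_0=\gamma_0=1$ and define $\gamma_{r+1}\le1/n$ by the same formula (9). For $\xi\le\gamma_j$ we have $W(\xi)\ge\alpha_j\xi^2/2$. Also $\log(1/\gamma_{j+1})\le4(j+1)+2\ell_{r+1-j}$. Thus

$$
S\le\sum_{j=0}^r\frac{2}{\alpha_j}\log\frac1{\gamma_{j+1}}\le8+4\ell_{r+1}+4\sum_{j\ge1}\frac{2j+3}{2^j}\le40\,\ell_{r+1}.\qquad\blacksquare
$$

### Proof of Corollary 6

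Take $r=\log^*n$ in (9). Then $S\le40$ and $\sum_j\alpha_j\sqrt{\gamma_j}\le1$, so Lemma 1 bounds the variance and the power.

Conversely, suppose that $V\le V_0$ and $\nu\le\log^*n$. For large $n$ we have $n\ge B_\nu$, so Theorem 5(a) gives $\ell_{\nu+1}\le V_0B_\nu$. Hence

$$\log^*n\le\nu+1+\log^*(V_0B_\nu)=\nu+o(\log^*n).\qquad\blacksquare$$

## 5 Numerical Example

Consensus on a ring with one level can be evaluated in closed form. Take $\sigma_c=0$, $\gamma_1=\gamma$ and $\alpha_1=1/\gamma$. Then

$$
H=\frac{s+\gamma}{s^2+(\gamma+\lambda)s+(1+\gamma)\lambda},\qquad
\|H\|_2^2=\frac1{2(1+\gamma)}\Big(\frac1{\gamma+\lambda}+\frac\gamma\lambda\Big).
$$

We have $\frac1n\sum_{k\ne0}\lambda^{-1}=\frac{n^2-1}{12n}$. Comparison with an integral gives $\frac1n\sum_{k\ne0}(\gamma+\lambda)^{-1}\le\frac1{2\sqrt\gamma}$. The choice $\gamma=(3/n)^{2/3}$ therefore yields $V\le\frac38(n/3)^{1/3}$. Without the filter, $V=\frac{n^2-1}{24n}$. These formulas give the following values.

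| $n$ | Static feedback | One level |
|---|---|---|
| 192 | $\approx8$ | $\le1.5$ |
| 3,000 | $\approx125$ | $\le3.75$ |
| 24,000 | $\approx1{,}000$ | $\le7.5$ |

## 6 Final Remarks

We determined how the coherence of a lattice depends on the order of its local controllers. Fixed controllers obey the static limits at every order. Tuned controllers do better, and attenuation at well-chosen scales is optimal up to a factor independent of the network size.

The lower bound relies on linearity and on invariance in space and time. It does not address nonlinear, time-varying or spatially varying controllers. Its constant also decays rapidly with the order, so the best variance on the ring remains open when the order grows like $\log n$.

## Appendix I: Proof of Lemma 1

Let $k\ne0$. In the closed right half-plane, $\operatorname{Re}Y\ge\lambda>0$, apart from the point $s=0$ when $p=2$, where $sY=\lambda$. The characteristic polynomial of the mode is $s^{p-1}Y(s)\prod_j(s+\gamma_j)^d$, so the mode is stable. At $k=0$ the eigenvalues are $0$ and the $-\gamma_j$. Thus Assumption 2 holds.

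A stable real rational function that behaves like $b/s$ at infinity has real part integrating to $\pi b$ along the imaginary axis. Apply this to $1/Y(s)$ and, when $p=2$, also to $1/Y(1/s)$. We obtain

$$
\frac1{2\pi}\int\frac{\operatorname{Re}Y}{|Y|^2}\,d\omega=\frac12,\qquad
\frac1{2\pi}\int\frac{\operatorname{Re}Y}{\omega^{2p-2}|Y|^2}\,d\omega=\frac{\lambda^{1-p}}2, \tag{10}
$$

where $Y$ is evaluated at $\mathrm i\omega$.

For $|\omega|\le2\sqrt\lambda$ we have $\operatorname{Re}Y\ge W(\sqrt\lambda)/4$. For $|\omega|\ge2\sqrt\lambda$, the bound $|M(\mathrm i\omega)|\le1/|\omega|$ gives $|\operatorname{Im}Y|\ge|\omega|-2\lambda/|\omega|\ge|\omega|/2$. Using (10) on the first range and integrating directly on the second,

$$
\Big\|\frac1{s^{p-1}Y}\Big\|_2^2\le\frac{2\lambda^{1-p}}{W(\sqrt\lambda)}+\lambda^{\frac12-p}\le\frac{C\lambda^{1-p}}{W(\sqrt\lambda)}. \tag{11}
$$

The last step uses $W(\xi)\le\xi^2+\xi/2$ and $\lambda\le4d$.

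The transfer function from $w$ to $-u$ is $T=(Y-s)/Y$. On the first range $|T|\le1+2\sqrt\lambda/|Y|$, and on the second $|T|\le(\lambda+\sqrt\lambda)/|Y|$. Hence

$$
\|T\|_2^2\le C\big(\sqrt\lambda+\lambda\|1/Y\|_2^2\big). \tag{12}
$$

By (10), $\|1/Y\|_2^2\le1/(2\lambda)$. This proves the bound on the control effort.

Next, $\|\sqrt\lambda M/Y\|_2^2$ also obeys the final bound in (11). For $p=2$ this follows from $|M|\le1/|\omega|$. For $p=1$ it follows from (11), (12) and the identity $\sqrt\lambda M/Y=T/\sqrt\lambda-\sqrt\lambda/Y$.

By (4), mode $k$ therefore has variance at most $C(1+\sigma_c^2)\lambda^{1-p}/W(\sqrt\lambda)$. At most $Ch^{d-1}$ modes have $|k|=2\pi h/n$, and $W(\xi)\le W(t\xi)\le t^2W(\xi)$ for $t\ge1$. Summing over the modes gives $V\le C(1+\sigma_c^2)S$.

Finally, let $p=1$. The signal $f$ is the filter $M$ applied to the reading noise plus the true difference. The first part has variance $\sigma_c^2\|M\|_2^2$, and $\|M\|_2\le\sum_j\alpha_j\sqrt{\gamma_j/2}$. By (4), the second part is governed in mode $k$ by the transfer functions $\sqrt\lambda M/Y$ and

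$$\frac{\lambda M^2}{Y}=M-\frac{sM}{Y}-\frac{\lambda M}{Y}.$$

Since $|sM|\le1$ on the imaginary axis, the latter has norm at most $\|M\|_2+\|1/Y\|_2+\sqrt\lambda\,\|\sqrt\lambda M/Y\|_2$. Summing over the modes gives the power bound. ∎

## Appendix II: Proof of Lemma 2

Let $\beta(k)$ be the largest real part of an eigenvalue of $\mathbf J(k)$. It is continuous, and $|\beta|\le1$ on the region in (5). Vesentini's theorem [14] states that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. Applied to $e^{\mathbf J}$, it shows that $\beta$ is subharmonic along complex lines.

Let $k_0$ and $v$ be real, with $|v|=1$. Suppose that $\beta(k_0+\kappa v)\le\beta^*$ for all real $\kappa$, where $\beta^*\ge0$. The maximum principle for bounded subharmonic functions on a strip gives

$$
\beta(k_0+\kappa v)\le\beta^*+|\operatorname{Im}\kappa|\qquad\text{for }|\operatorname{Im}\kappa|\le1. \tag{13}
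$$

It therefore suffices to prove $\beta\le K/n$ on $\mathbb R^d$. Put $t=4\pi m^2R/n\le1$.

*Claim.* Let $\theta_0\ge0$, and consider a real line parallel to a coordinate axis, parametrized by that coordinate $\kappa$. If $\beta\le\theta_0$ for $\kappa\in\frac{2\pi}n\mathbb Z$, then $\beta\le\theta_0+15t$ on the whole line.

Take $\theta>\theta_0$ and consider

$$\Delta(\kappa)=\det\big(\mathbf J\otimes I+I\otimes\overline{\mathbf J}-2\theta I\big).$$

This is a trigonometric polynomial of degree at most $m^2R$, and it vanishes wherever $\beta=\theta$. For all but finitely many $\theta$ it is not identically zero. For such $\theta$, the set $\{\beta>\theta\}$ consists of at most $2m^2R$ intervals per period. None contains a point of $\frac{2\pi}n\mathbb Z$, so their total length is at most $t$.

Suppose that the maximum $\beta^*$ on the line exceeds $\theta$, and translate $\kappa$ so that it is attained at $0$. The compact set $E=\{y\in[-1,1]:\beta(ty)\le\theta\}$ has measure at least one. Define

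$$U(\zeta)=\int_E\log\Big|\frac{1-y\zeta}{\zeta-y}\Big|\,dy .$$

This function is continuous on the closed unit disc, harmonic inside it off $E$, and zero on the unit circle. It satisfies $U\le2+2\log2<4$ and

$$U(0)\ge2\int_{1/2}^1\log(1/y)\,dy>\tfrac14 .$$

The function $\beta(t\zeta)+(\beta^*+t-\theta)U(\zeta)/4$ is subharmonic off $E$. It is at most $\beta^*+t$ on $E$ and, by (13), on the circle. The maximum principle at $\zeta=0$ gives $(\beta^*+t-\theta)/16\le t$. Letting $\theta$ decrease to $\theta_0$ proves the claim.

By Assumption 2 and periodicity, $\beta\le0$ on $\frac{2\pi}n\mathbb Z^d$. Applying the claim to each coordinate in turn gives $\beta\le15dt\le K/n$ on $\mathbb R^d$. ∎

## Appendix III: Proof of Lemma 3

Since $\operatorname{Re}s_j\le0$, each term of the sum is at most $1/(4\mu)$. Put $\kappa_0=16^{-m-2}\gamma$. This crude bound proves the lemma if $\mu\ge\kappa_0$. It also proves it if $\gamma'\ge\gamma/16$, because then $\gamma'/\mu^2+1/\gamma\ge1/(2\mu)$. So assume that $\mu<\kappa_0$ and $\gamma'<\gamma/16$.

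Let $\rho=\gamma/4$ and $v=k/|k|$. For complex $\kappa$ with $|\kappa|\le\rho/4$, Lemma 2 shows that the eigenvalues $s_j(\kappa)$ of $\mathbf J(\kappa v)$ have real part at most $\rho/2$. Hence the numbers $\zeta_j(\kappa)=\rho/(\rho-s_j(\kappa))$ satisfy $|\zeta_j|\le2$. The polynomial

$$\Pi(\zeta,\kapp a)=\prod_j(\zeta-\zeta_j(\kappa))$$

is the characteristic polynomial of $\rho(\rho I-\mathbf J(\kappa v))^{-1}$, so it is holomorphic in $\kappa$.

At $\kappa=0$ we have $|\rho-s_j|\ge\max\{\rho,|s_j|\}$. By the gap hypothesis, each $\zeta_j(0)$ is within $1/4$ of $0$ or of $1$. On the circle $|\zeta-1|=1/2$, we therefore have $|\Pi(\zeta,0)|\ge4^{-m}$ and $|\Pi(\zeta,\kappa)|\le4^m$. Schwarz's lemma gives

$$|\Pi(\zeta,\kappa)-\Pi(\zeta,0)|\le32\cdot4^m|\kappa|/\gamma<4^{-m}\qquad\text{for }|\kappa|\le\kappa_0 .$$

So no $\zeta_j$ meets the circle for these $\kappa$. Call $s_j$ *slow* if $\zeta_j$ is inside the circle, and *fast* otherwise. The function

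$$
\tau(\kappa)=-\sum_{\text{slow}}s_j(\kappa)=\frac{\rho}{2\pi\mathrm i}\oint_{|\zeta-1|=1/2}\Big(\frac1\zeta-1\Big)\frac{\partial_\zeta\Pi}{\Pi}\,d\zeta
$$

is holomorphic for $|\kappa|\le\kappa_0$. It satisfies $|\tau|\le m\rho$ and $|\tau(0)|\le m\gamma'$.

The matrices $\mathbf J_v$ are real, so $\tau(-\kappa)=\overline{\tau(\kappa)}$ for real $\kappa$. The function $\frac12(\tau(\kappa)+\tau(-\kappa))-\tau(0)$ is bounded by $2m\rho$ and vanishes to second order at $0$. Apply Schwarz's lemma at $\kappa=|k|\le\mu$, where all eigenvalues have nonpositive real part. We obtain

$$
\sum_{\text{slow}}|\operatorname{Re}s_j|=\operatorname{Re}\tau(|k|)\le m\gamma'+\frac{2m\rho\mu^2}{\kappa_0^2}=m\gamma'+\frac m2\,256^{m+2}\,\frac{\mu^2}\gamma .
$$

The slow terms in the lemma have denominators at least $\mu^2$. A fast eigenvalue has $|s_j|\ge|\rho-s_j|/2\ge\rho/2$, so its term is at most $1/|s_j|\le8/\gamma$. Adding the two contributions proves the lemma. ∎

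## Appendix IV: Proof of Lemma 4

For $\gamma>0$, put $\xi_*=\max\{\sqrt{\gamma\gamma'},1/n\}$. Splitting the integral at $\xi_*$ gives

$$
I(\gamma,\gamma')\asymp\gamma\cdot
\begin{cases}
1,&\delta\ge3,\\
\log(2/\xi_*),&\delta=2,\\
1/\xi_*,&\delta=1,\\
\xi_*^{-2}\,(1+2\log(n\xi_*)),&\delta=0,\\
n\,\xi_*^{-2},&\delta=-1.
\end{cases}
$$

Let $Q_j$ be the right side for $(\gamma_j,\gamma_{j+1})$, with $Q_j=0$ if $\gamma_j=0$, and let $Q=\max_jQ_j$. The cases $r=0$ and $\delta\ge3$ are immediate, so assume $r\ge1$ and $\delta\le2$.

We use the following fact. If $b\ge1$, $t_0\le1$ and $t_{j+1}\le e^{bt_j}$, then

$$
2b\,t_j\le\exp^{(j)}(2b), \tag{14}
$$

where $\exp^{(j)}$ is the $j$-fold iterate. It suffices to check this when all the hypotheses are equalities. Then $t_j\ge1$, and $2b\le e^b$ gives $2b\,t_{j+1}\le e^{2bt_j}$. Induction proves (14).

**Case $\delta=2$.** Here $Q\ge Q_0\ge\log2$. Put $t_j=\min\{1/\gamma_j,n\}$, so that $t_0=1$ and $t_{r+1}=n$. If $\gamma_j>1/n$, then $\xi_*\le t_{j+1}^{-1/2}$, and hence $t_{j+1}\le e^{2Qt_j}$. If $\gamma_j\le1/n$, then $t_j=t_{j+1}=n$ and the same inequality holds. By (14), $n\le\exp^{(r+1)}(4Q)$. Therefore $\ell_{r+1}\le4Q$.

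**Case $\delta=1$.** Here $Q_j=\min\{\sqrt{\gamma_j/\gamma_{j+1}},n\gamma_j\}$ and $Q\ge1$. As long as $n\gamma_j>Q$, we must have $\gamma_{j+1}\ge\gamma_j/Q^2$. Since $\gamma_{r+1}=0$, the first index with $n\gamma_j\le Q$ is at most $r$, and it has $\gamma_j\ge Q^{-2j}$. Hence $n\le Q^{2r+1}$. The choice $\gamma_j=n^{-2j/(2r+1)}$ gives $Q\le n^{1/(2r+1)}$.

**Case $\delta=0$.** Put $g_j=n\gamma_j$, $y_j=\max\{1,g_jg_{j+1}\}$ and $P=Q/n$. Then

$$Q_j/n=g_j(1+\log y_j)/y_j .$$

An index with $g_j\ge1\ge g_{j+1}$ shows that $P\ge1$. For every $j$ we have $g_j\le Py_j$ and $\log y_j\le Pg_{j+1}$, so $g_j\le Pe^{Pg_{j+1}}$. In particular, $g_r\le P$. Apply (14) with $b=P^2$ to the sequence $g_r/P,\dots,g_0/P$. This gives $n\le\exp^{(r)}(2P^2)$, so $\ell_r\le2P^2$.

For the upper bound, take $g_j=\ell_j/\sqrt{\ell_r}$ for $1\le j\le r$. For $j<r$ we have $y_j=g_jg_{j+1}\le\ell_j^2$, so $Q_j/n\le3\ell_{j+1}/g_{j+1}=3\sqrt{\ell_r}$. Also $Q_r/n=g_r=\sqrt{\ell_r}$.

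**Case $\delta=-1$.** Here $Q_j=n\min\{1/\gamma_{j+1},n^2\gamma_j\}$. An index with $\gamma_j\ge1/n\ge\gamma_{j+1}$ gives $Q\ge n^2$. The choice $\gamma_1=\dots=\gamma_r=1/n$ gives equality. ∎
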